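\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\BDelta}{\mathbf{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\begin{document}
\title[The optimal bound for tame abelian product groups]{An elementary proof of the optimal bound for actions of tame abelian product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Shani proved that the orbit equivalence relations of tame abelian product groups are always potentially $D(\BPi^0_5)$, and need not be potentially $\BPi^0_5$. We give short proofs of both statements from Solecki's characterization of tameness and classical descriptive set theory. For the lower bound, a tame group acts by translations on an infinite-dimensional torus, and an explicit continuous map reduces any given $\BSigma^0_5$ set to the orbit of zero. For the upper bound, we write down a $D(\BPi^0_5)$ definition of the orbit equivalence relation. No forcing is used.
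\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a Polish group $G$ acts continuously on a Polish space $X$, the pairs of points lying in a common orbit form an analytic subset of $X\times X$, the \textbf{orbit equivalence relation}. If this set is Borel for all such actions, $G$ is called \textbf{tame}. An \textbf{abelian product group} is a product $\prod_{n<\omega}\Gamma_n$ of countable discrete abelian groups. Solecki determined which of these are tame.

\begin{theorem}[Solecki \cite{Sol95}]\label{thm:solecki}
Tameness of an abelian product group $\prod_n\Gamma_n$ is equivalent to the conjunction of the following.
\begin{itemize}
\item Only finitely many $\Gamma_n$ fail to be torsion.
\item For each prime $p$, the $p$-components of all but finitely many $\Gamma_n$ have the form $F\times\Z(p^\infty)^k$, with $F$ a finite $p$-group and $k<\omega$ depending on $n$.
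\end{itemize}
\end{theorem}

One can then ask how high in the Borel hierarchy the resulting relations lie. For a pointclass $\mathbf{\Gamma}$, an equivalence relation on $X$ is \textbf{potentially $\mathbf{\Gamma}$} if it belongs to $\mathbf{\Gamma}$ in $(X,\tau)\times(X,\tau)$, for some Polish topology $\tau$ with the original Borel sets. A group is \textbf{$\mathbf{\Gamma}$-tame} if all of its continuous actions on Polish spaces have potentially $\mathbf{\Gamma}$ orbit equivalence relations. The class $D(\BPi^0_5)$ consists of the intersections of a $\BPi^0_5$ set with a $\BSigma^0_5$ set.

Ding and Gao \cite{DG17} showed that tame abelian product groups are $\BPi^0_6$-tame, and conjectured that they are $\BPi^0_3$-tame. Allison and Shani disproved the conjecture and found the correct bound. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Allison--Shani \cite{AS23}]\label{thm:main}
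\leavevmode
\begin{enumerate}
\item Some tame abelian product group fails to be $\BPi^0_5$-tame.
\item All tame abelian product groups are $D(\BPi^0_5)$-tame.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:lower} and part (2) in Section~\ref{sec:upper}. Apart from Theorem~\ref{thm:solecki}, we rely only on textbook facts.

\subsection{Relation to earlier work}

In \cite{AS23}, a theorem of Hjorth, Kechris, and Louveau \cite{HKL98} turns (1) into an irreducibility to the third Friedman--Stanley jump. The irreducibility is then proved by forcing over a tower of models in which choice fails. Shani \cite{Sha26} has since recast this method as a general ergodicity criterion, again in terms of forcing over models of ZF, with applications centered on the first jump.

We keep the group of \cite{AS23}, and the pattern by which its four layers act, but we replace the shift spaces used there by circles. The orbits become the cosets of one subgroup $H$ of a torus, and it suffices to show that the \emph{set} $H$ is not $\BPi^0_5$. This takes a short computation with iterated limits. The passage from a coset relation to its subgroup (Lemma~\ref{lem:coset}) is due to Hjorth, Kechris, and Louveau \cite[Section 5]{HKL98}, who also built Polishable subgroups of arbitrarily high complexity; see \cite{FS06,Lup26} for the later theory. The representation of Borel sets by iterated limits (Lemma~\ref{lem:limits}) is classical. We include proofs of both lemmas.

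Part (2) is deduced in \cite{AS23} from two substantial results: the Borel reductions constructed by Ding and Gao, and the theorem of \cite{HKL98} that improves potentially $\BSigma^0_6$ to potentially $D(\BPi^0_5)$ for actions of closed subgroups of $S_\infty$. We use neither. The idea of approximating the set $\set{g}{g\cdot x=y}$ by cosets, and of studying these one prime at a time, comes from the coset trees of \cite{Sol95,DG17}. Our approximations are also a form of the Scott analysis, as in \cite{HKL98,All20}. Here we compute their Borel classes directly, and the difference class appears in the resulting formula.

\section{Preliminaries}\label{sec:prelim}

Abelian groups are written additively. We put $\Z_p=\Z/p\Z$ and $\Gamma^{<\omega}=\bigoplus_{n<\omega}\Gamma$. Let $\T=\R/\Z$ be the circle, and let $\D=\Z[1/2]/\Z\cong\Z(2^\infty)$ be its subgroup of dyadic rationals. Cosets are nonempty. A \textbf{$\BDelta^0_r$ function} is the characteristic function of a $\BDelta^0_r$ subset of $2^\omega$, so the $\BDelta^0_1$ functions are the continuous maps $2^\omega\to\{0,1\}$.

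\begin{fact}[{\cite[Sections 8, 13, 22]{Kec95}}]\label{fact:standard}
\leavevmode
\begin{enumerate}
\item Borel sets have the Baire property, and a Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set.
\item Countably many Borel subsets of a Polish space can be made clopen in a finer Polish topology with the same Borel sets.
\item Some $\BSigma^0_5$ subset of $2^\omega$ is not $\BPi^0_5$.
\end{enumerate}
\end{fact}

\section{Motivation}\label{sec:motivation}

This section explains the construction and is not needed for the proofs.

Changing finitely many binary digits of a point of $\T$ does not change it modulo $\D$. So if $e$ is a pointwise limit of continuous $\{0,1\}$-valued functions, we can output the digits of $e(z)/3$ continuously in $z$, making finitely many mistakes, and obtain $e(z)/3$ exactly modulo $\D$. Now any $\BSigma^0_3$ set has the form ``$e_k(z)=0$ for all but finitely many $k$'' for a sequence of such functions. It therefore reduces continuously to the subgroup $\{0,\frac13,\frac23\}^{<\omega}+\D^\omega$ of $\T^\omega$, which is an image of the tame group $\Z_3^{<\omega}\times\D^\omega$.

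To climb higher, note that a convergent sequence in a discrete group is a constant sequence plus a finitely supported one. Adding constants to the subgroup thus lets it absorb one more limit. We do this twice. Tameness forbids using $\Z_3^{<\omega}$ infinitely often, so we vary the prime, and the last layer of constants is then taken from $\Z$.

\section{Technical tools}\label{sec:tools}

\subsection{Iterated limits}

\begin{lemma}\label{lem:limits}
Let $1\le r<\omega$.
\begin{enumerate}
\item If $A\subseteq 2^\omega$ is $\BSigma^0_{r+1}$, there are $\BDelta^0_r$ functions $e_n$ such that $z\in A$ if and only if $e_n(z)=0$ for all but finitely many $n$.
\item Every $\BDelta^0_{r+1}$ function is a pointwise limit of $\BDelta^0_r$ functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a $\BSigma^0_{r+1}$ set $A$ as $\bigcup_i\bigcap_j C_{ij}$ with each $C_{ij}$ in $\BDelta^0_r$. (For $r=1$ this uses that $2^\omega$ is zero-dimensional.) Let
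\[
w^A_n(z)=\min\big(\{n\}\cup\set{i}{z\in C_{ij}\text{ for all }j<n}\big).
\]
The level sets of $w^A_n$ are $\BDelta^0_r$. The sequence $w^A_n(z)$ is nondecreasing in $n$, and it is bounded exactly when $z\in A$. For (1), let $e_n$ be the characteristic function of $\set{z}{w^A_n(z)<w^A_{n+1}(z)}$. For (2), if $A$ and its complement $B$ are both $\BSigma^0_{r+1}$, the characteristic functions of the sets $\set{z}{w^A_n(z)<w^B_n(z)}$ converge to that of $A$.
\end{proof}

\begin{lemma}\label{lem:digits}
For every $\BDelta^0_2$ function $e$ and every $t\in[0,1)$ there is a continuous $\varphi\colon 2^\omega\to\T$ with $\varphi(z)\in e(z)t+\D$ for all $z$.
\end{lemma}

\begin{proof}
Write $e=\lim_l e_l$ with $e_l\colon 2^\omega\to\{0,1\}$ continuous, and $t=\sum_{l\ge1}t_l2^{-l}$ with $t_l\in\{0,1\}$. The series $\varphi(z)=\sum_{l\ge1}e_l(z)t_l2^{-l}$ converges uniformly. For each $z$, it differs from the series for $e(z)t$ in finitely many terms.
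\end{proof}

\subsection{Cosets}

\begin{lemma}[see {\cite[Proposition 5.1]{HKL98}}]\label{lem:coset}
Let $H$ be a subgroup of an abelian Polish group $K$, and let $2\le r<\omega$. If the relation $E=\set{(x,y)}{y-x\in H}$ is potentially $\BPi^0_r$, then $H$ is $\BPi^0_r$ in $K$.
\end{lemma}

\begin{proof}
We first recall Montgomery's theorem \cite[22.22]{Kec95}: if $B\subseteq K\times K$ is $\BSigma^0_s$ and $U\subseteq K$ is open, then $\set{h}{B_h\cap U\text{ is nonmeager}}$ is $\BSigma^0_s$. For $s=1$ this set is the projection of an open set. For $s>1$ write $B=\bigcup_n B^n$ with $B^n$ in $\BPi^0_{s-1}$. By the Baire property, $B_h\cap U$ is nonmeager if and only if $V\setminus B^n_h$ is meager for some $n$ and some nonempty basic open $V\subseteq U$. By induction this condition is $\BSigma^0_s$.

Now let $\tau$ witness that $E$ is potentially $\BPi^0_r$. The identity map $K\to(K,\tau)$ is Borel, so its restriction to some dense $G_\delta$ set $C$ is continuous. Then $(h,x)\mapsto(x,x+h)$ is a continuous map from the $G_\delta$ set $\set{(h,x)}{x,\,x+h\in C}$ to $(K,\tau)\times(K,\tau)$. The preimage $R$ of $E$ under this map is therefore $\BPi^0_r$ in $K\times K$. If $h\in H$, the section $R_h=C\cap(C-h)$ is comeager, and otherwise $R_h$ is empty. By Montgomery's theorem, applied to the complement of $R$, the set $K\setminus H$ is $\BSigma^0_r$.
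\end{proof}

An abelian group has the \textbf{minimum condition} if every decreasing sequence of its subgroups is eventually constant. The groups $F\times\Z(p^\infty)^k$ of Theorem~\ref{thm:solecki} have it, because proper subgroups of $\Z(p^\infty)$ are finite and the condition passes to finite products. The following is a standard instance of linear compactness.

\begin{lemma}\label{lem:compact}
Let $L=\prod_n\Lambda_n$, where the $\Lambda_n$ are discrete abelian groups with the minimum condition. Any decreasing sequence $C_0\supseteq C_1\supseteq\cdots$ of cosets of closed subgroups of $L$ has nonempty intersection.
\end{lemma}

\begin{proof}
We choose $v(0),v(1),\dots$ so that, for every $n$, each $C_l$ has an element extending $v\restriction n$. Given $v\restriction n$, the sets $\set{u(n)}{u\in C_l,\ u\restriction n=v\restriction n}$, for $l<\omega$, form a decreasing sequence of cosets in $\Lambda_n$. The corresponding subgroups are eventually constant, hence so are the cosets. Let $v(n)$ be a common element. Each $C_l$ is closed, so it contains $v$.
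\end{proof}

\section{The lower bound}\label{sec:lower}

Fix distinct odd primes $p_{nj}$, for $n,j<\omega$, and let
\[
G=\Z^{<\omega}\times\prod_n\Big(\bigoplus_j\Z_{p_{nj}}\Big)\times\prod_{n,j}\Z_{p_{nj}}^{<\omega}\times\prod_{n,j,k}\D,
\]
where $\D$ and all the direct sums are discrete. Every factor except $\Z^{<\omega}$ is torsion. For odd $p$, at most two factors have a nontrivial $p$-component, and the $2$-component of every factor is trivial or $\Z(2^\infty)$. So $G$ is tame by Theorem~\ref{thm:solecki}.

An element of $G$ is a tuple $(a,b,c,d)$, with entries $a_n\in\Z$, $b_{nj},c_{njk}\in\Z_{p_{nj}}$, and $d_{njk}\in\D$, such that:
\begin{itemize}
\item $a_n=0$ for all large $n$;
\item for each $n$, $b_{nj}=0$ for all large $j$;
\item for each $n$ and $j$, $c_{njk}=0$ for all large $k$.
\end{itemize}
Let $K=\T^{\omega\times\omega\times\omega}$, and define a homomorphism $\theta\colon G\to K$ by
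\[
\theta(a,b,c,d)_{njk}=\frac{a_n+b_{nj}+c_{njk}}{p_{nj}}+d_{njk}.
\]
Each coordinate of $\theta$ depends on only four factors of $G$, so $\theta$ is continuous. Thus $g\cdot x=x+\theta(g)$ is a continuous action of $G$ on $K$, whose orbits are the cosets of $H=\theta(G)$.

\begin{theorem}\label{thm:lower}
The orbit equivalence relation of this action is not potentially $\BPi^0_5$.
\end{theorem}

By Lemma~\ref{lem:coset} it is enough to show that $H$ is not $\BPi^0_5$. In view of Fact~\ref{fact:standard}(3), the next proposition proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}(1).

\begin{proposition}\label{prop:hard}
For every $\BSigma^0_5$ set $A\subseteq2^\omega$ there is a continuous $f\colon2^\omega\to K$ with $A=f^{-1}(H)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limits} there are $\BDelta^0_4$ functions $e_n$, $\BDelta^0_3$ functions $e_{nj}$, and $\BDelta^0_2$ functions $e_{njk}$ such that
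\[
z\in A\iff e_n(z)=0\text{ for all large }n,\qquad e_n=\lim_j e_{nj},\qquad e_{nj}=\lim_k e_{njk}.
\]
Applying Lemma~\ref{lem:digits} in each coordinate gives a continuous $f\colon 2^\omega\to K$ with
\[
f(z)_{njk}\in\frac{e_{njk}(z)}{p_{nj}}+\D.
\]
Since $p_{nj}$ is odd, $m/p_{nj}$ lies in $\D$ only when $p_{nj}$ divides $m$. Hence $f(z)\in H$ if and only if there are $a,b,c$, satisfying the three conditions above, such that
\begin{equation}\label{eq:congruence}
e_{njk}(z)\equiv a_n+b_{nj}+c_{njk}\pmod{p_{nj}}\qquad\text{for all }n,j,k.
\end{equation}

If $z\in A$, such a solution is given by
\[
a_n=e_n(z),\qquad b_{nj}=e_{nj}(z)-e_n(z),\qquad c_{njk}=e_{njk}(z)-e_{nj}(z).
\]

Conversely, let $a,b,c$ be a solution, and fix $n$. Choose $j$ so large that $e_{nj}(z)=e_n(z)$, $b_{nj}=0$, and $p_{nj}>|a_n|+1$. Then choose $k$ so large that $e_{njk}(z)=e_{nj}(z)$ and $c_{njk}=0$. Now \eqref{eq:congruence} reads $e_n(z)\equiv a_n\pmod{p_{nj}}$, and so $e_n(z)=a_n$. As $a_n=0$ for all large $n$, we get $z\in A$.
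\end{proof}

\section{The upper bound}\label{sec:upper}

In this section $G=\prod_n\Gamma_n$ is any tame abelian product group, acting continuously on a Polish space $X$ with orbit equivalence relation $E$. By Theorem~\ref{thm:solecki}, fix $N$ such that $\Gamma_n$ is torsion for $n\ge N$. The open subgroups $G_k=\set{g\in G}{g(n)=0\text{ for }n<k}$ form a neighborhood base at $0$. The countable subgroup $Q=\bigoplus_n\Gamma_n$ meets every coset of every $G_k$.

For $x,y\in X$, $i\ge1$, and $k<\omega$, define
\begin{align*}
T^1_k(x,y)&=\set{g\in G}{g\cdot\overline{G_k\cdot x}=\overline{G_k\cdot y}},\\
T^{i+1}_k(x,y)&=\bigcap_{m<\omega}\big(T^i_m(x,y)+G_k\big),
\end{align*}
and let $S^i_k(x)=T^i_k(x,x)$. We omit $x$ and $y$ when they are fixed.

\begin{lemma}\label{lem:basic}
For all $x,y\in X$ and all $i,k$:
\begin{enumerate}
\item $S^i_k$ is a subgroup containing $G_k$, and $T^i_k$ is either empty or a coset of $S^i_k$;
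\item $T^i_{k+1}\subseteq T^i_k$ and $T^{i+1}_k\subseteq T^i_k$;
\item $\bigcap_k T^i_k=\set{g}{g\cdot x=y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $i=1$, note that $S^1_k$ is the setwise stabilizer of $\overline{G_k\cdot x}$. For the inductive step, $S^{i+1}_k=\bigcap_m(S^i_m+G_k)$ is a subgroup containing $G_k$. If $g\in T^{i+1}_k$, then $T^i_m+G_k=g+S^i_m+G_k$ for all $m$, so $T^{i+1}_k=g+S^{i+1}_k$.

(2) The first inclusion holds for $i=1$ because $G$ is abelian and $\overline{G_k\cdot x}$ is the closure of $G_k\cdot\overline{G_{k+1}\cdot x}$. For $i>1$ it is immediate. Also $T^{i+1}_k\subseteq T^i_k+G_k=T^i_k$.

(3) If $g\cdot x=y$, then $g$ lies in every $T^1_k$, and inductively in every $T^i_k$. Conversely, if $g\in\bigcap_kT^i_k\subseteq\bigcap_kT^1_k$, then $g\cdot x\in\bigcap_k\overline{G_k\cdot y}$. This intersection is $\{y\}$ by continuity of the action.
\end{proof}

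\subsection{Four steps suffice}

\begin{lemma}\label{lem:stabilizer}
Let $S$ be the stabilizer of $x$. Then $S^3_k\cap G_N\subseteq S+G_k$ for all $k\ge N$.
\end{lemma}

\begin{proof}
For $g\in G_N$ and a prime $p$, let $g^{(p)}$ be obtained by projecting each coordinate of $g$ to its $p$-component. The map $g\mapsto g^{(p)}$ is an endomorphism of $G_N$ preserving each $G_m$, $m\ge N$. Modulo any $G_m$, the element $g$ has finite order and $g^{(p)}$ is its $p$-primary part, which is an integer multiple of $g$. Hence
\begin{equation}\label{eq:ppart}
\text{every open subgroup of $G$ containing $g$ contains $g^{(p)}$.}
\end{equation}

Let $g\in S^3_k\cap G_N$. Modulo $G_k$, it is the sum of finitely many of the $g^{(p)}$. So it suffices to fix $p$ and show that $g^{(p)}\in S+G_k$. By Theorem~\ref{thm:solecki} there is $m\ge k$ such that, for all $n\ge m$, the $p$-component $\Lambda_n$ of $\Gamma_n$ has the minimum condition. Let $L=\prod_{n\ge m}\Lambda_n\subseteq G_m$.

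As $g\in S^3_k$, there is $h\in S^2_m\cap(g+G_k)$, and $h\in G_N$ since $k\ge N$. As $h\in S^2_m$, for each $l$ there is $u\in G_m$ with $h+u\in S^1_l$. By \eqref{eq:ppart}, also $h^{(p)}+u^{(p)}\in S^1_l$. Therefore the sets
\[
C_l=\set{v\in L}{h^{(p)}+v\in S^1_l}
\]
are nonempty. They decrease, and they are cosets of the closed subgroups $L\cap S^1_l$. Lemma~\ref{lem:compact} gives $v\in L$ with $h^{(p)}+v\in\bigcap_lS^1_l=S$. Since $h^{(p)}+v$ is congruent to $g^{(p)}$ modulo $G_k$, we are done.
\end{proof}

\begin{proposition}\label{prop:four}
If $T^4_N(x,y)\neq\emptyset$, then $x\mathrel{E}y$.
\end{proposition}

\begin{proof}
Let $g\in T^4_N$, and for each $k\ge N$ pick $t_k\in T^3_k\cap(g+G_N)$. Then $t_{k+1}-t_k\in S^3_k\cap G_N$. By Lemma~\ref{lem:stabilizer} we may write $t_{k+1}-t_k=s_k+u_k$, where $s_k$ lies in the stabilizer $S$ of $x$ and $u_k\in G_k$. The series $h=t_N+\sum_{m\ge N}u_m$ converges in $G$. For $k\ge N$,
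\[
h-t_k=\sum_{m\ge k}u_m-\sum_{N\le m<k}s_m\in G_k+S\subseteq S^3_k.
\]
So $h\in T^3_k$ for all $k\ge N$, and $h\cdot x=y$ by Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Counting quantifiers}

Let $P_1=X\times X$ and
\[
P_{i+1}=\set{(x,y)\in P_i}{T^i_k(x,y)\neq\emptyset\text{ for all }k}.
\]
The definition of $T^{i+1}_k$ from the sets $T^i_m$ involves two quantifiers. On $P_{i+1}$ it costs only one, because a coset can be tested at any of its elements.

\begin{proposition}\label{prop:count}
There is a Polish topology $\tau$ on $X$, with the same Borel sets, such that the following hold in $\tau\times\tau$ for every $i\ge1$:
\begin{enumerate}
\item $P_i$ is $\BPi^0_{i+1}$;
\item for all $g\in Q$ and all $k$, the condition $g\in T^i_k(x,y)$ is $\BPi^0_i$ relative to $P_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a countable base for the original topology of $X$. For $g\in Q$ and basic $U$, the set $O_{g,k,U}=\set{x}{(g+G_k)\cdot x\text{ meets }U}$ is open, and
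\begin{equation}\label{eq:base}
g\in T^1_k(x,y)\iff\forall U\ \big(x\in O_{g,k,U}\leftrightarrow y\in O_{0,k,U}\big).
\end{equation}
Since $T^i_m$ is a union of cosets of $G_m$, we have $g\in T^i_m+G_k$ if and only if some $h\in Q\cap(g+G_k)$ lies in $T^i_m$. By induction on $i$, the conditions $g\in T^i_m(x,y)$ and $g\in T^i_m(x,y)+G_k$ are therefore Borel in $(x,y)$. Using Fact~\ref{fact:standard}(2), choose $\tau$ so that the countably many Borel sets
\[
O_{g,k,U}\qquad\text{and}\qquad\set{x}{g\in S^i_m(x)+G_k},\qquad g\in Q,
\]
are clopen. (The sets $T^i_k$ and $S^i_k$ keep their original meaning.)

For $i=1$, clause (1) is trivial and clause (2) follows from \eqref{eq:base}. Assume both clauses for $i$. Within $P_i$, the set $P_{i+1}$ is defined by
\[
\forall k\ \exists g\in Q\ \big(g\in T^i_k(x,y)\big),
\]
so it is $\BPi^0_{i+2}$. If $(x,y)\in P_{i+1}$, each $T^i_m(x,y)$ is a coset of $S^i_m(x)$ and meets $Q$. Hence, for $g\in Q$,
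\[
g\in T^{i+1}_k(x,y)\iff\forall m\ \forall h\in Q\ \big(h\notin T^i_m(x,y)\ \text{ or }\ g-h\in S^i_m(x)+G_k\big).
\]
Relative to $P_{i+1}$, the first disjunct is $\BSigma^0_i$ and the second is clopen, so the whole condition is $\BPi^0_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:basic} and Proposition~\ref{prop:four},
\[
x\mathrel{E}y\iff(x,y)\in P_4\ \text{ and }\ \exists g\in Q\ \big(g\in T^4_N(x,y)\big).
\]
In the topology of Proposition~\ref{prop:count}, the set $P_4$ is $\BPi^0_5$ and the second condition is $\BSigma^0_5$ relative to $P_4$. So $E$ is the intersection of a $\BPi^0_5$ set with a $\BSigma^0_5$ set.
\end{proof}

\end{document}
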